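# A short proof that planted colorings can be recovered in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wrzos-Kaminska recently gave a sublinear-time oracle that approximately recovers a balanced $k$-coloring planted adversarially in a $d$-regular $\lambda$-expander. We give a short, self-contained proof of this theorem. A shifted and rescaled adjacency matrix is close to the projection that encodes the coloring. The majority polynomial rounds its eigenvalues, and a signed random walk evaluates the result. The same proof reduces the fraction of errors from $O(\sqrt{\lambda/d})$ to $O((\lambda/d)^2)$, removes a minimum-degree hypothesis, and allows $k$ to grow.

## 1. Introduction

**The model.** Let $G$ be a $d$-regular graph on $[n]$ whose adjacency eigenvalues, apart from the top one, have absolute value at most $\lambda$. Let $\chi:[n]\to[k]$ be any map whose $k$ classes all have size $n/k$. The input graph $G'$ is obtained from $G$ by deleting every edge $uv$ with $\chi(u)=\chi(v)$.

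An algorithm may depend on $n,k,d,\lambda$. It may ask for the degree of a vertex in $G'$, ask for its $i$-th neighbor in $G'$, and draw uniform random integers. A *coloring oracle* performs randomized preprocessing and then answers all queries "what is the color of $v$?" according to a single function $[n]\to[k]$.

**Previous results.** Blum and Spencer [2] and Alon and Kahale [1] recovered colorings planted in random graphs in polynomial time. The adversarial model above is due to David and Feige [5], who showed that a polynomial-time spectral algorithm recovers most of $\chi$. The first sublinear-time result in this model, and to our knowledge the only one, is the following.

> **Theorem** (Wrzos-Kaminska [12, Theorem 1.1]). Fix $k\ge3$. Suppose that $d$ is sufficiently large and $\lambda/d$ is sufficiently small in terms of $k$, and that $G'$ has minimum degree $\Omega(d)$. There is a coloring oracle with preprocessing time, space and query time $\widetilde O(n^{1/2+O(1/\log(d/\lambda))})$. With probability at least $0.9$, it agrees with $\chi$, up to a permutation of the colors, on all but $O(\sqrt{\lambda/d}\;n)$ vertices.

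**This paper.** We give a much shorter proof of a stronger statement.

> **Theorem 1.** Let $k\ge2$ and $0<\lambda\le d/(1000k^2)$. There is a coloring oracle with preprocessing time, space and query time at most
> $$(k\log n)^{O(1)}\; n^{1/2+O(\log k/\log(d/\lambda))},$$
> where the implied constants are absolute. With probability at least $0.9$, it agrees with $\chi$, up to a permutation of the colors, on all but at most $(80k\lambda/d)^2\,n$ vertices.

For fixed $k$ this contains the theorem of [12], with a smaller error and no assumption on the degrees of $G'$. It also covers growing $k$, which the method of [12] does not (see Remark 3.4 there).

**What is simpler.** The proof in [12] studies the degree-normalized adjacency matrix of the irregular graph $G'$, because that matrix governs the simple random walk. We choose a matrix whose relation to $\chi$ is a one-line identity, and then design a walk for that matrix. This replaces each technical part of [12].

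| In [12] | Here |
|---|---|
| Degree concentration, an eigenvalue bound imported from [5], its transfer to the normalized matrix, and the geometry of class centers (Appendix B) | Identity (2) and a rank bound |
| A filter built in two cases from Chebyshev approximation results imported from [9] (§5.4) | Half of the binomial expansion of $(x+(1-x))^{2t}$ |
| Removal of the top eigenvector, walk-norm bounds for good vertices, and degree-weighted collision counts for every pair of walk lengths (§5.2, Appendix C) | One signed collision count, valid at every vertex |

Beyond basic linear algebra we use only the inequalities of Chebyshev, Hoeffding and Weyl. The last says that the $i$-th largest eigenvalues of two symmetric matrices $X,Y$ differ by at most $\|X-Y\|$.

**Credit.** The plan of filtering a walk matrix by a polynomial and counting collisions is due to Kapralov, Kochetkova and Wrzos-Kaminska [9], and is also the plan of [12]. Collision counting for walks goes back to Goldreich and Ron [8]. Choosing representatives from a random sample follows [4, 11, 12].

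Our other tools are classical. The majority polynomial is the usual amplification polynomial (see, e.g., [6]). Walks with signed weights go back to von Neumann and Ulam [7]. Using low rank to pass from operator norm to Frobenius norm is standard for planted partitions (see, e.g., [3, 10]). What is new is the use of the matrix $B$ below together with these tools.

## 2. Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $e_u$ for the $u$-th standard basis vector. Put
$$\rho=\frac\lambda d,\qquad \varepsilon=2k\rho,\qquad t=2+\left\lceil\frac{2\log n}{\log(1/\rho)}\right\rceil .$$
The hypothesis $\rho\le1/(1000k^2)$ gives $8\varepsilon\le\sqrt\rho<1$, so
$$(8\varepsilon)^t\le\rho^{t/2}\le \rho/n\le\varepsilon/n. \tag{1}$$

Let $A_G$ and $A$ be the adjacency matrices of $G$ and $G'$. Let $U$ be the $n\times n$ matrix with all entries $1/n$. The assumption on $G$ says that
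$$A_G/d=U+E,\qquad UE=EU=0,\qquad \|E\|\le\rho .$$

Let $\Pi$ be the orthogonal projection onto the vectors that are constant on each color class. It has rank $k$. Its entry $\Pi_{uv}$ is $k/n$ if $\chi(u)=\chi(v)$, and $0$ otherwise. Finally, define
$$B=k\,(U-A/d),\qquad p(x)=\sum_{i=t}^{2t}\binom{2t}{i}x^i(1-x)^{2t-i},\qquad P=p(B).$$

## 3. The matrix $P$ reveals the coloring

**Lemma 2.** $\|P-\Pi\|_F\le4\sqrt k\,\varepsilon$.

*Proof.* For a matrix $X$, let $X^\circ$ be obtained by zeroing the entries $X_{uv}$ with $\chi(u)\ne\chi(v)$. It is block diagonal and its blocks are submatrices of $X$, so $\|X^\circ\|\le\|X\|$. We have $A/d=(U+E)-(U+E)^\circ$ and $U^\circ=\Pi/k$. Therefore
$$B=\Pi+k\,(E^\circ-E), \tag{2}$$
and so $\|B-\Pi\|\le\varepsilon$.

By Weyl's inequality, $k$ eigenvalues of $B$ lie within $\varepsilon$ of $1$, and the others lie within $\varepsilon$ of $0$. Let $Q$ be obtained from $B$ by rounding these eigenvalues to $1$ and $0$ while keeping the eigenvectors. Then $Q-\Pi$ has norm at most $2\varepsilon$ and rank at most $2k$. Hence
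$$\|Q-\Pi\|_F\le2\varepsilon\sqrt{2k}.$$

The polynomial $p$ performs this rounding almost exactly. If $|x|\le\varepsilon$, then $|x^i(1-x)^{2t-i}|\le\varepsilon^t2^t$ for $t\le i\le2t$. The binomial coefficients sum to at most $4^t$, so $|p(x)|\le(8\varepsilon)^t$. By the binomial theorem, $1-p(x)$ is the complementary sum over $0\le i<t$. The same estimate therefore gives $|1-p(x)|\le(8\varepsilon)^t$ when $|1-x|\le\varepsilon$.

By (1), it follows that $\|P-Q\|_F\le\sqrt n\,(8\varepsilon)^t\le\varepsilon$. The triangle inequality finishes the proof. ∎

Call a vertex $u$ *good* if $\|Pe_u-\Pi e_u\|\le0.1\sqrt{k/n}$, and *bad* otherwise. By Lemma 2, the squares of these norms sum to at most $16k\varepsilon^2$. Thus
$$\#\{\text{bad vertices}\}\le1600\,\varepsilon^2n=(80k\rho)^2\,n. \tag{3}$$

Define $s(u,v)=\frac nk\langle Pe_u,Pe_v\rangle$. We have $\|\Pi e_u\|=\sqrt{k/n}$ and $\langle\Pi e_u,\Pi e_v\rangle=\Pi_{uv}$. So for good $u$ and $v$, the Cauchy–Schwarz inequality gives
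$$\bigl|\,s(u,v)-\mathbf 1[\chi(u)=\chi(v)]\,\bigr|\le0.1+0.1+0.01<1/4. \tag{4}$$

## 4. Estimating $s(u,v)$ by signed walks

**The walk.** The states are the vectors $0,\pm e_1,\dots,\pm e_n$, and the state $0$ is absorbing. From the state $\sigma e_w$, where $\sigma=\pm1$, toss a fair coin.

- On heads, move to $\sigma e_{w'}$ for a uniformly random vertex $w'$.
- On tails, choose $i\in[d]$ uniformly. If $w$ has an $i$-th neighbor $w'$ in $G'$, move to $-\sigma e_{w'}$. Otherwise move to $0$.

One step multiplies the expected state by $(U-A/d)/2=B/(2k)$.

**Samples.** Since $x^t$ divides $p(x)$, we can write $p(2ky)=\sum_{j=t}^{2t}c_jy^j$ with integers $c_j$. Let $L=\sum_j|c_j|$. Then
$$1\le L\le\sum_{i=0}^{2t}\binom{2t}{i}(2k)^i(1+2k)^{2t-i}=(4k+1)^{2t}. \tag{5}$$
To draw a *sample from $u$*, choose $j$ with probability $|c_j|/L$, walk $j$ steps from $e_u$, and multiply the final state by the sign of $c_j$.

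**Lemma 3.** Let $u,v$ be any vertices and let $r=\lceil1000L^4\sqrt n\,\rceil$. Let $X_1,\dots,X_r$ be samples from $u$ and $Y_1,\dots,Y_r$ be samples from $v$, all independent. Put
$$Z=\frac{nL^2}{kr^2}\Bigl\langle\sum_aX_a,\ \sum_bY_b\Bigr\rangle .$$
Then $\Pr\bigl[\,|Z-s(u,v)|\ge1/4\,\bigr]\le0.16$.

*Proof.* A sample from $u$ has expectation $L^{-1}\sum_jc_j\,(B/(2k))^je_u=Pe_u/L$. Hence $\mathbb E Z=s(u,v)$.

If signs are ignored, the transition probabilities between vertices form the matrix $(U+A/d)/2$. This matrix is nonnegative and entrywise at most $(U+A_G/d)/2=U+E/2$. For $j\ge t$, every entry of $(U+E/2)^j=U+(E/2)^j$ is at most $1/n+\rho^t\le2/n$, by (1). So every sample $X$ satisfies
$$\Pr[X\in\{e_w,-e_w\}]\le2/n\qquad\text{for all }w. \tag{6}$$

The variables $\xi_{ab}=\langle X_a,Y_b\rangle$ take values in $\{0,\pm1\}$ and have a common mean. The covariance of two of them is therefore at most the probability that both are nonzero. There are three kinds of ordered pairs $(\xi_{ab},\xi_{a'b'})$.

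- There are $r^2$ pairs with $a=a'$ and $b=b'$. Each has covariance at most $2/n$, by (6).
- There are at most $2r^3$ pairs that share exactly one sample. Conditioning on that sample and applying (6) to the other two bounds the covariance by $4/n^2$.
- All other pairs are independent.

Consequently
$$\operatorname{Var}Z\le\frac{n^2L^4}{r^4}\Bigl(\frac{2r^2}{n}+\frac{8r^3}{n^2}\Bigr)=L^4\Bigl(\frac{2n}{r^2}+\frac8r\Bigr)\le0.01,$$
and Chebyshev's inequality gives the claim. ∎

## 5. Proof of Theorem 1

**The test.** To compare $u$ with $v$, compute $\Theta(\log n)$ independent copies of $Z$. Say that $u$ *matches* $v$ if more than half of the copies exceed $1/2$. For good $u$ and $v$, inequality (4) and Lemma 3 show that each copy correctly decides whether $\chi(u)=\chi(v)$ with probability at least $0.84$. By Hoeffding's inequality, with a large enough constant in the number of copies, the test errs on such a pair with probability at most $0.01/n^2$.

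Each sample uses a random length $j$ and, for each step, a random coin, vertex and index in $[d]$. The distribution of these choices does not depend on $u$ or $v$. We draw the choices for one whole test, store them, and reuse them in every test. Matching is then a fixed relation on ordered pairs of vertices.

**Preprocessing.** Draw $2k^2$ independent uniform vertices and scan them in order. Keep a vertex if it matches none of those already kept, and stop once $k$ have been kept. Call the kept vertices $z_1,z_2,\dots$

**Query.** Given $v$, return the least $i$ such that $v$ matches $z_i$, or return $1$ if there is none. Queries use no fresh randomness, so all answers come from a single function $[n]\to[k]$.

**Correctness.** We bound three failure events, each by a union bound.

1. The test errs on some ordered pair of good vertices. This has probability at most $0.01$.
2. The $2k^2$ vertices miss some color class. This has probability at most $k(1-1/k)^{2k^2}\le ke^{-2k}<0.04$.
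3. One of the $2k^2$ vertices is bad. By (3), this has probability at most $2k^2(80k\rho)^2<0.02$.

With probability more than $0.9$, none of these occurs. Then the preprocessing keeps exactly one vertex from each class, and all the kept vertices are good. Every good vertex $v$ therefore receives the index $i$ with $\chi(z_i)=\chi(v)$. By (3), at most $(80k\lambda/d)^2n$ vertices are mislabeled.

**Cost.** By (5) and the choice of $t$,
$$r=O\bigl(\sqrt n\,(4k+1)^{8t}\bigr)\le k^{O(1)}\,n^{1/2+16\log(4k+1)/\log(d/\lambda)}.$$
We have $t\log k=O(\log n)$, so all integers involved have $O(\log n)$ bits, and the $c_j$ can be computed in time $(\log n)^{O(1)}$. A test runs $O(r\log n)$ walks of length at most $2t$ and computes the inner products of the resulting sparse vectors by sorting. It takes time and space $r(\log n)^{O(1)}$, which also bounds the size of the stored randomness. Preprocessing makes at most $2k^3$ tests, and a query makes at most $k$. This gives the stated bounds. ∎

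## References

1. N. Alon and N. Kahale. A spectral technique for coloring random 3-colorable graphs. *SIAM J. Comput.* 26 (1997), 1733–1748.
2. A. Blum and J. Spencer. Coloring random and semi-random $k$-colorable graphs. *J. Algorithms* 19 (1995), 204–234.
3. S. Cole, S. Friedland and L. Reyzin. A simple spectral algorithm for recovering planted partitions. arXiv:1503.00423.
4. A. Czumaj, P. Peng and C. Sohler. Testing cluster structure of graphs. *STOC 2015*, 723–732.
5. R. David and U. Feige. On the effect of randomness on planted 3-coloring models. *STOC 2016*, 77–90.
6. I. Diakonikolas, P. Gopalan, R. Jaiswal, R. A. Servedio and E. Viola. Bounded independence fools halfspaces. *FOCS 2009*.
7. G. E. Forsythe and R. A. Leibler. Matrix inversion by a Monte Carlo method. *Math. Tables Aids Comput.* 4 (1950), 127–129.
8. O. Goldreich and D. Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020, 2000.
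9. M. Kapralov, E. Kochetkova and W. Wrzos-Kaminska. Spectral clustering in birthday paradox time. *SODA 2026*, 3057–3071. arXiv:2601.05883.
10. J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43 (2015), 215–237.
11. R. Shen and P. Peng. A sublinear-time spectral clustering oracle with improved preprocessing time. *NeurIPS 2023*.
12. W. Wrzos-Kaminska. Recovering planted colorings in sublinear time. arXiv:2608.02338, 2026.
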